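\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\CE}{\textnormal{\textsc{Cluster Editing}}}
\newcommand{\CEwFD}{\textnormal{\textsc{Cluster Editing with Few Deletions}}}
\newcommand{\HFEwFD}{\textnormal{\textsc{$H$-Free Editing with Few Deletions}}}
\newcommand{\Clique}{\textnormal{\textsc{Clique}}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\fes}{\operatorname{fes}}
\newcommand{\fvs}{\operatorname{fvs}}
\newcommand{\fin}{\operatorname{in}}
\newcommand{\fout}{\operatorname{out}}
\newcommand{\proofparagraph}[1]{\par\smallskip\noindent\textbf{#1.}}

\title{A Short Hardness Proof for\\ Cluster Editing with Few Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

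\begin{document}
\maketitle

\begin{abstract}
\CE{} asks for at most $k$ edge modifications that make every connected component of a graph complete.
Froese, Kellerhals, Sommer, Sorge, and Such\'y recently proved that the problem is W[1]-hard for the number~$\ell$ of permitted deletions, and that adding the pathwidth and the feedback edge set number to the parameter does not help.
We give a simpler, self-contained proof.
It reduces directly from \Clique{}, representing a clique by a circulation in a network with just three lists of admissible flow values.
The analysis of the edit budget comes down to one identity for the sum of the squared cluster sizes.
The same network gives a short proof of their hardness result for $H$-free editing, where $H$ is a complete graph with one edge removed.
\end{abstract}

\section{Introduction}

The input of \CE{} is a graph~$G$ and an integer~$k$, and the task is to make every connected component of~$G$ complete by adding or deleting at most $k$ edges.
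The problem is fixed-parameter tractable for~$k$~\cite{GGHN05}, and Komusiewicz and Niedermeier~\cite{KN12} raised the question of whether the number~$\ell$ of deletions already suffices as a parameter.
Froese, Kellerhals, Sommer, Sorge, and Such\'y~\cite{FKSSS26} settled it by proving W[1]-hardness.
Theirs is the only proof we know of.

Their starting point is that a tight budget for additions forces the clusters to have equal sizes.
This lets them adapt a reduction of Enciso et al.~\cite{EFGKRS09} from \textsc{Multicolored Clique} to equitable connected partitioning.
That reduction links large stars by caterpillars, called choice gadgets, which can be cut only at prescribed positions.
Every color has a cycle of alternating local and successor gadgets that carries a vertex index, and mirror gadgets compare edge identifiers between the cycles.
The correctness proof solves a system of demand equations along these cycles.
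It also needs a lemma on the cost of completing partly destroyed stars, which keeps the stars apart, and a further count of edges for the cluster sizes.

We keep the idea of equal sizes, the stars, and the choice gadget, and we replace the encoding of the clique and the counting.
We read a cut in a gadget as a flow of vertices from one star to another, so that equal sizes mean flow conservation.
With a quadratic code for the vertices, one conservation equation checks that a vertex is chosen consistently, and one checks that two chosen vertices are adjacent.
Colors, edge identifiers, demands, and the propagation along cycles all become unnecessary.
Moreover, we measure a solution by the sum of its squared cluster sizes.
One identity for this sum serves both directions of the proof, and a one-line estimate takes the place of the lemma on stars.

The encoding draws on known ideas.
Our network has the layout of the bin packing reduction of Jansen, Kratsch, Marx, and Schlotter~\cite{JKMS13}, which has bins for vertices, bins for edges, and one common bin.
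Hanaka et al.~\cite{HLVY24} noticed that each item there needs only two possible bins.
They, and later Knop, Melissinos, and Vasilakis~\cite{KMV25}, turned this into hardness results for vertex deletion problems by joining cliques with paths that have weighted cut positions.
Our code is an elementary relative of the constructions of Behrend~\cite{B46} and of Erd\H{o}s and Tur\'an~\cite{ET41}.
It is both non-averaging and a Sidon set, two properties that have been used before to test consistency~\cite{JKMS13,ALW14} and adjacency~\cite{FKNS16}.
None of these results is used below: we rely only on the W[1]-hardness of \Clique{}.

\paragraph*{Organization and results.}
Section~\ref{sec:prelim} defines the problems.
Section~\ref{sec:network} translates cliques into circulations.
Section~\ref{sec:ce} derives the main theorem of~\cite{FKSSS26}, hardness for $\ell$ plus pathwidth plus feedback edge set number (Theorem~\ref{thm:ce}).
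Section~\ref{sec:hfree}, which is not needed for that theorem, reproves its extension to $H$-free editing (Theorem~\ref{thm:hfree}).
Section~\ref{sec:discussion} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, and $[n]=\{1,\dots,n\}$.
In a \emph{cluster graph}, every connected component is complete; the components are its \emph{clusters}.
For a set~$F$ of vertex pairs, $G\triangle F$ arises from~$G$ by deleting the edges in $F\cap E(G)$ and adding the other pairs in~$F$.
\begin{center}
\begin{tabularx}{\textwidth}{@{}lX@{}}
\multicolumn{2}{@{}l}{\CEwFD}\\[2pt]
\textbf{Input:} & A graph $G$ and integers $k,\ell\ge0$.\\
\textbf{Question:} & Does some set $F$ of at most $k$ vertex pairs, at most $\ell$ of them edges of~$G$, make $G\triangle F$ a cluster graph?
\end{tabularx}
\end{center}
We call such a set~$F$ a \emph{solution}.
In \HFEwFD{}, the requirement is instead that $G\triangle F$ has no induced copy of the fixed graph~$H$.

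We write $\pw$, $\fes$, and $\fvs$ for the pathwidth, the feedback edge set number, and the feedback vertex set number.
A \emph{caterpillar} is a path, possibly a single vertex, with any number of leaves attached.
A disjoint union of caterpillars has pathwidth at most one.

\paragraph*{Parameterized complexity.}
\Clique{} asks whether a graph~$J$ has $p$ pairwise adjacent vertices.
It is W[1]-hard for the parameter~$p$~\cite{DF95}.
Our reductions run in polynomial time and bound the new parameter by a function of~$p$.

\section{Hardness}\label{sec:hardness}

Fix an instance $(J,p)$ of \Clique{} with $V(J)=[n]$.
We assume that $2\le p\le n$ and that $J$ has an edge, as all other instances are trivial.

The plan is as follows.
Every node of a directed network starts with the same number of vertices.
For every arc, one deletion hands some of these vertices from the tail to the head, and the amount has to come from a given list.
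The budget suffices exactly when every node ends up with as many vertices as it started with.

\subsection{The Network}\label{sec:network}

The \emph{code} of a vertex $v\in[n]$ is
\[
  c(v):=v+pn\cdot v^2 .
\]

\begin{construction}[Network]\label{con:network}
The nodes are a hub~$0$, the indices $i\in[p]$, and the pairs $\{i,j\}$ of distinct indices.
There are three kinds of arcs, each with its \emph{list}:
\begin{align*}
  0&\to i       &&\text{with list } \{(p-1)\,c(v)\mid v\in[n]\},\\
  i&\to\{i,j\}  &&\text{with list } \{c(v)\mid v\in[n]\},\\
  \{i,j\}&\to 0 &&\text{with list } \{c(u)+c(v)\mid \{u,v\}\in E(J)\}.
\end{align*}
\end{construction}

The network has $r:=1+p+\binom p2\ge4$ nodes and $\ell:=p+3\binom p2$ arcs; the latter number will be the deletion budget.
All lists are nonempty subsets of~$[b]$, where $b:=p\cdot c(n)$.
A \emph{selection}~$f$ assigns to every arc~$a$ a value~$f(a)$ from its list.
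Let $\fin_f(w)$ and $\fout_f(w)$ be the total values entering and leaving the node~$w$.
The selection is a \emph{circulation} if $\fin_f(w)=\fout_f(w)$ for all~$w$.

\begin{lemma}\label{lem:circulation}
The graph $J$ has a clique of size~$p$ if and only if some selection is a circulation.
\end{lemma}

\begin{proof}
Given a clique $v_1,\dots,v_p$, send $c(v_i)$ units around the cycle $0\to i\to\{i,j\}\to0$ for every ordered pair $(i,j)$ with $i\ne j$.
The three kinds of arcs then carry $(p-1)c(v_i)$, $c(v_i)$, and $c(v_i)+c(v_j)$, and these values are in the lists.

For the converse, note that a nonempty sum $\sum c(v)$ of at most $p$ codes determines both $\sum v$ and $\sum v^2$.
Indeed, $\sum v$ is the unique number in~$[pn]$ congruent to $\sum c(v)$ modulo~$pn$, and the difference of the two is $pn\sum v^2$.
Now take a circulation, and let it put $(p-1)c(v_i)$ on $0\to i$ and $c(v_{ij})$ on $i\to\{i,j\}$.
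Conservation at~$i$ gives
\[
  \sum_{j\ne i}v_{ij}=(p-1)v_i
  \quad\text{and}\quad
  \sum_{j\ne i}v_{ij}^2=(p-1)v_i^2,
  \qquad\text{hence}\qquad
  \sum_{j\ne i}(v_{ij}-v_i)^2=0 .
\]
So $v_{ij}=v_i$, and conservation at $\{i,j\}$ says that $c(v_i)+c(v_j)=c(u)+c(v)$ for some edge $\{u,v\}$ of~$J$.
Two numbers are determined up to order by their sum and the sum of their squares, so $\{v_i,v_j\}=\{u,v\}$.
Thus $v_1,\dots,v_p$ are pairwise adjacent, and in particular distinct.
\end{proof}

\subsection{Hardness for Cluster Editing}\label{sec:ce}

\begin{theorem}[Froese et al.~\cite{FKSSS26}]\label{thm:ce}
\CEwFD{} is $\mathrm{W}[1]$-hard for the parameter $\ell+\pw(G)+\fes(G)$, and hence for~$\ell$ alone.
\end{theorem}

We replace every arc by a choice gadget in the sense of~\cite{EFGKRS09,FKSSS26} and every node by a star.

\begin{construction}\label{con:ce}
Let $d:=\ell(b+1)$ and $N:=(r+2)d$.
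The graph~$G$ has the $r$ nodes of the network as vertices, called \emph{anchors}, and the following further parts.
\begin{enumerate}
\item For every arc $a$ from $s$ to $t$, take new vertices $a_1,\dots,a_b$.
Split the sequence $t,a_1,\dots,a_b,s$ into blocks by placing a divider after~$a_y$ for every~$y$ in the list of~$a$.
Turn each block into a star, where $t$ and $s$ are the centers of the first and last one, and join the centers of consecutive blocks.
The resulting path from $t$ to~$s$ is the \emph{spine} of~$a$.
\item Attach $N-1-b\deg^+(w)$ new \emph{private leaves} to every anchor~$w$, where $\deg^+(w)\le\ell$ is the number of arcs leaving~$w$.
\end{enumerate}
With $m:=|E(G)|$ and $k:=r\binom N2-m+2\ell$, the instance is $(G,k,\ell)$.
\end{construction}

For example, $b=5$ and the list $\{1,4\}$ give the blocks $t\,a_1\mid a_2\,a_3\,a_4\mid a_5\,s$.
The graph~$G$ has $rN$ vertices and $m=r(N-1)+\ell$ edges, so $k\ge0$.

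The spine of an arc has one edge for every list entry~$y$.
Deleting this edge leaves $y$ of the arc's new vertices with its head and $b-y$ with its tail.
Deleting one edge from every spine is therefore the same as choosing a selection~$f$.
What remains is a forest with one tree for each anchor~$w$, whose vertex set~$C_w$ satisfies
\begin{equation}\label{eq:size}
  |C_w|=N+\fin_f(w)-\fout_f(w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ce}]
Construction~\ref{con:ce} takes polynomial time, as $r$, $\ell$, and $b$ are polynomial in~$n$.
By Lemma~\ref{lem:circulation}, we have to show that $(G,k,\ell)$ has a solution if and only if some selection is a circulation.
Suppose that $G\triangle F$ is a cluster graph and that $F$ contains $\delta$ deletions.
Then $G\triangle F$ has $m+|F|-2\delta$ edges.
Summing $|C|^2=|C|+2\binom{|C|}2$ over its clusters~$C$ gives
\begin{equation}\label{eq:squares}
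  \sum_C|C|^2=rN+2(m+|F|-2\delta)=rN^2+2(|F|-k)+4(\ell-\delta).
\end{equation}

\proofparagraph{Forward direction}
Given a circulation, delete its $\ell$ spine edges and complete every~$C_w$ to a clique.
By~\eqref{eq:size}, there are $r$ clusters of size~$N$, so $|F|=k$ by~\eqref{eq:squares}.

\proofparagraph{Backward direction}
Let $F$ be a solution.
An anchor and its private leaves are at least $N-\ell b$ vertices, and at least $N-\ell b-\ell=N-d$ of them stay in the anchor's cluster.
So a cluster with $\alpha$ anchors contributes at least $\alpha^2(N-d)^2$ to $\sum_C|C|^2$.
If some cluster had $\alpha\ge2$, and hence $\alpha^2\ge\alpha+2$, we would get
\begin{equation}\label{eq:apart}
  \sum_C|C|^2\ \ge\ (r+2)(N-d)^2\ =\ rN^2+Nd .
\end{equation}
This contradicts~\eqref{eq:squares}, because $Nd>4\ell$.

Thus the anchors lie in different clusters, and each of the $\ell$ edge-disjoint spines loses an edge.
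This uses up all deletions, so $\delta=\ell$ and the deleted edges form a selection~$f$.
Each set~$C_w$ lies in the cluster of~$w$, and these sets cover $V(G)$, so they are the clusters.
Their sizes sum to~$rN$, and \eqref{eq:squares} yields
\[
  \sum_w(|C_w|-N)^2=\sum_w|C_w|^2-rN^2=2(|F|-k)\le0 .
\]
By~\eqref{eq:size}, $f$ is a circulation.

\proofparagraph{Parameter bounds}
Deleting one edge per spine leaves a forest, so $\fes(G)\le\ell$.
Deleting the anchors leaves disjoint caterpillars, so $\pw(G)\le r+1$.
Both $r$ and $\ell$ are in $O(p^2)$.
\end{proof}

\subsection{Hardness for \boldmath$H$-free Editing}\label{sec:hfree}

\begin{theorem}[Froese et al.~\cite{FKSSS26}]\label{thm:hfree}
Let $H=K_\eta-e$ with $\eta\ge4$ fixed.
Then \HFEwFD{} is $\mathrm{W}[1]$-hard for the parameter $\ell+\pw(G)+\fvs(G)$, and hence for~$\ell$ alone.
\end{theorem}

As in~\cite{FKSSS26}, we add a set~$Z$ of $\eta-3$ universal vertices, and a spine is cut by deleting an edge between $Z$ and a spine vertex that carries a leaf.
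That paper protects $Z$ by a large clique and the anchors by many small ones.
Here one clique per anchor does both jobs, and the gadgets do not depend on~$\eta$.

\begin{construction}\label{con:hfree}
Double $b$ and all list entries, which does not affect Lemma~\ref{lem:circulation}.
With the new~$b$, define $d$, $N$, the anchors, and their private leaves as in Construction~\ref{con:ce}.
\begin{enumerate}
\item For every arc $a$ from $s$ to $t$, take new vertices $a_1,\dots,a_{b+2}$.
For every~$y$ in the list of~$a$, \emph{mark} $a_{y+1}$ and attach $a_{y+2}$ to it as a leaf.
Since the entries are even, none of these leaves is marked.
Join all members of the sequence $t,a_1,\dots,a_{b+2},s$ except these leaves into a path, in this order.
This path is the \emph{spine} of~$a$.
\item Turn every anchor~$w$ and $\ell+1$ of its private leaves into a clique~$Q_w$.
\end{enumerate}
Call this graph~$G_0$, and obtain $G$ by adding a clique~$Z$ of $\eta-3$ vertices adjacent to all of~$G_0$.
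With $m_0:=|E(G_0)|$ and $k:=r\binom N2-m_0+4\ell$, the instance is $(G,k,\ell)$.
\end{construction}

The graph $G_0$ has $rN+2\ell$ vertices and $m_0=r(N-1)+r\binom{\ell+1}2+3\ell$ edges, so $k\ge0$.
For a selection~$f$, let $X_f$ contain the marked vertex $a_{f(a)+1}$ of every arc~$a$.
Then $G_0-X_f$ has $m_0-3\ell$ edges.
It consists of $\ell$ isolated vertices and one component~$C_w$ for each anchor~$w$, and \eqref{eq:size} holds again.

\begin{proof}[Proof of Theorem~\ref{thm:hfree}]
The construction takes polynomial time, and we again use Lemma~\ref{lem:circulation}.
Let $P:=Z\cup\bigcup_wQ_w$.

\proofparagraph{Forward direction}
Given a circulation~$f$, fix $z\in Z$, delete the $\ell$ edges between $z$ and~$X_f$, and complete every~$C_w$ to a clique.
This takes $\ell+r\binom N2-(m_0-3\ell)=k$ edits.
The $\eta-4$ vertices of $Z\setminus\{z\}$ are still universal, so an induced~$H$ would contain an induced $K_4-e$ within $V(G_0)\cup\{z\}$.
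Within that set, a vertex of~$X_f$ lies in no triangle, since its three neighbors are in different components of $G_0-X_f$.
So the $K_4-e$ avoids~$X_f$.
But the rest is a cluster graph together with~$z$, where two nonadjacent vertices have no common neighbor other than~$z$.
Hence the edited graph is $H$-free.

\proofparagraph{Backward direction}
Let $F$ be a solution with $\delta$ deletions.
Suppose that it deletes an edge $\{u,v\}$ of some clique $Q_w\cup Z$, which has $\ell+\eta-1$ vertices.
For every other deleted edge, discard one endpoint outside $\{u,v\}$.
At least $\eta$ vertices of the clique remain, and $\{u,v\}$ is their only non-edge in $G\triangle F$.
This yields an induced~$H$, a contradiction.

These cliques cover all edges inside~$P$, so every deleted edge has an endpoint outside~$P$.
Collect one such endpoint per deletion in a set~$X$.
No edge of $G-X$ is deleted.
Hence every component~$C$ of $G_0-X$ is a clique in $G\triangle F$: otherwise it would contain an induced three-vertex path, which forms an~$H$ with~$Z$.
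Since $F$ has at most $k-\delta$ additions,
\begin{equation}\label{eq:pairs}
  \sum_C\binom{|C|}2\le|E(G_0-X)|+k-\delta .
\end{equation}
The right-hand side is at most $r\binom N2+4\ell$, and $\sum_C|C|\le rN+2\ell$.
Therefore
\begin{equation}\label{eq:slack}
  \sum_C|C|^2\le rN^2+10\ell<rN^2+2N .
\end{equation}

The set $X$ contains no anchor and at most $\ell$ private leaves.
Two anchors in one component would thus give~\eqref{eq:apart} as before, contradicting~\eqref{eq:slack}.
So $X$ consists of exactly one inner vertex of every spine, and $\delta=\ell$.
Removing such a vertex takes two vertices out of the anchors' components if it is marked, and one otherwise.
If some vertex of~$X$ were unmarked, these $r$ components would have at least $rN+1$ vertices in total.
By the Cauchy--Schwarz inequality, $\sum_C|C|^2\ge(rN+1)^2/r>rN^2+2N$, again contradicting~\eqref{eq:slack}.
Hence $X=X_f$ for a selection~$f$, and \eqref{eq:pairs} becomes $\sum_w\binom{|C_w|}2\le r\binom N2$.
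As $\sum_w|C_w|=rN$, this means $\sum_w(|C_w|-N)^2\le0$.
By~\eqref{eq:size}, $f$ is a circulation.

\proofparagraph{Parameter bounds}
The graph $G-P$ consists of disjoint caterpillars.
So $\fvs(G)\le|P|$ and $\pw(G)\le|P|+1$, where $|P|=\eta-3+r(\ell+2)\in O(p^4)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Both hardness theorems of~\cite{FKSSS26} stem from one arithmetic problem: finding a circulation in a small network whose arcs take values from lists given in unary.
The graph~$J$ enters only through Lemma~\ref{lem:circulation}, and the later arguments do not depend on how the network is wired.
The shorter argument comes at the price of larger instances: our graphs have $O(p^8n^3)$ vertices, a higher power of~$p$ than in~\cite{FKSSS26}.

\end{document}
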